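\documentclass[12pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GF}{GF}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\con}{/}

\title[Cheapest bases in group-labelled matroids]{Finding cheapest bases in group-labelled matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05B35, 11B75, 90C27}
\keywords{matroid, group labelling, proximity, sumset, fixed-parameter algorithm}

\begin{document}

\begin{abstract}
We prove the Proximity Conjecture for group-labelled matroids, together with its
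weighted and multi-labelled versions. We also give fixed-parameter algorithms for
finding a cheapest basis of prescribed label or prescribed weight in an arbitrary matroid.
\end{abstract}

\maketitle

\section{Introduction}

A {\em labelling} of a matroid $M$ on a set $E$ is a map $\psi$ from $E$ to an
abelian group $\Gamma$. The {\em label} of a set $X\subseteq E$ is
$\psi(X)=\sum(\psi(e) : e\in X)$. For $F\subseteq\Gamma$, a basis is
{\em $F$-avoiding} if its label is not in $F$. Our matroids also carry {\em costs}
$c:E\to\bR$, and ``cheapest'' always refers to $c(X)=\sum(c(e) : e\in X)$.
We prove three theorems, each saying that a constraint on the label cannot move
the optimum far.

\begin{theorem}\label{thm:main1}
Let $M$ be a matroid labelled in an abelian group $\Gamma$, and let $F\subseteq\Gamma$
be a finite set such that $M$ has an $F$-avoiding basis. For each cheapest basis $A$
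of $M$ there is a cheapest $F$-avoiding basis $B$ with $|A-B|\le |F|$.
\end{theorem}

The bound is attained. Take a direct sum of $k$ parallel pairs, label the two
elements of each pair $0$ and $1$ in $\Z$, and let $F=\{0,\ldots,k-1\}$ and $c=0$.

\begin{theorem}\label{thm:main2}
Let $\psi_1,\ldots,\psi_k$ be labellings of a matroid $M$ in abelian groups
$\Gamma_1,\ldots,\Gamma_k$, and let $f_j\in\Gamma_j$ for each $j$. Call a basis $B$
admissible if $\psi_j(B)\ne f_j$ for all $j$, and suppose that one exists. For each
cheapest basis $A$ of $M$ there is a cheapest admissible basis $B$ with
$|A-B|<(24k+24)^{2k}$.
\end{theorem}

The third theorem concerns labels in $\Z^m$, which we call {\em weights}.

\begin{theorem}\label{thm:main3}
Let $m$ and $\Delta$ be positive integers and let $\gamma=(4m\Delta+1)^m$. Let $M$ be a
matroid with weights $w:E\to\{-\Delta,\ldots,\Delta\}^m$ that has a basis of weight
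$\beta$. For each cheapest basis $A$ of $M$ there is a cheapest basis $B$ of weight
$\beta$ with
\[ |A-B|\le \gamma^4+\gamma\,\|w(A)-\beta\|_\infty. \]
\end{theorem}

These bounds lead to deterministic algorithms. In the next statement the matroid is given
by an independence oracle, the costs are rationals written in binary, and a group
operation takes one step.

\begin{theorem}\label{thm:algorithms}
\leavevmode
\begin{enumerate}[(a)]
\item For fixed $k$, a cheapest $F$-avoiding basis with $|F|\le k$, or a cheapest
admissible basis for $k$ labellings, can be found in polynomial time.
\item For a finite group $\Gamma$, a cheapest basis of given label can be found in time
$16^{|\Gamma|}$ times a polynomial in the input size.
\item For weights in $\{-\Delta,\ldots,\Delta\}^m$, a cheapest basis of given weight can be
found in time $(2m\Delta)^{\O(m(2\Delta+1)^m)}$ times a polynomial in the input size.
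\end{enumerate}
The polynomials in (b) and (c) do not depend on $\Gamma$, $m$, or $\Delta$.
\end{theorem}

\subsection*{Motivation}
Labels in a group arise in the work of Geelen and Kapadia~\cite{GK}, who reduce girth and
cogirth problems for perturbed graphic matroids to problems on joins and cuts with a
constraint in $\GF(2)^t$. Similar constraints appear in submodular
minimization~\cite{NSZ} and in the exact matching problem. Here we impose them on the
bases of a matroid.

H\"orsch, Imolay, Mizutani, Oki, and Schwarcz~\cite{HIMOS} conjectured
Theorem~\ref{thm:main1}. The case $c=0$ is their {\em Proximity Conjecture}, and the
general case is their {\em Weighted Proximity Conjecture}. The problem with
$F=\Gamma-\{g\}$ had been raised by Liu and Xu~\cite{LiuXu}.
Garamv\"olgyi, Mizutani, Oki, Schwarcz, and Yamaguchi~\cite{GMOSY} conjectured that, for
$k$ labellings and $c=0$, the distance is bounded by a computable function of $k$.
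Theorem~\ref{thm:main2} proves this {\em Multi-Labelled Proximity Conjecture}, and does
so with costs.

\subsection*{Related work}
The strongest earlier results that we know of are as follows. The Proximity Conjecture
was known for strongly base orderable matroids, for $|F|\le 4$, for sparse paving matroids,
and for certain groups; see~\cite{HIMOS,GMOSY}. The multi-labelled conjecture was proved
in~\cite{GMOSY} for $k=2$ and for several classes of matroids, including those representable
over a fixed finite field.

For $F=\Gamma-\{g\}$ and $c=0$, Liu and Xu~\cite{LiuXu} showed that the bound $|\Gamma|-1$
would follow from a conjecture of Schrijver and Seymour~\cite{SS} on the number of distinct
labels of bases. By work of DeVos, Goddyn, and Mohar~\cite{DGM}, this gives the bound for cyclic
groups whose order is a prime power or a product of two primes. With costs, Liu and Xu obtained
it for strongly base orderable matroids and for some very small groups.

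Eisenbrand, Rohwedder, and W\k{e}grzycki~\cite{ERW} proved a bound of the shape of
Theorem~\ref{thm:main3} for $c=0$. They deduced that the existence of a basis of given weight,
or of given label in a finite group, can be decided by a fixed-parameter algorithm. As far as
we know, no such algorithm was available for arbitrary matroids with costs.

\subsection*{This paper}
Our argument resembles the way Geelen and Kapadia~\cite{GK} treat a parity constraint in their
cogirth algorithm. They sort the ground set into classes of equal label, so that the constraint
cannot tell the members of a class apart. They then contract one element at a time, applying a count
over the classes at each step. We also use label classes, but we contract the elements of an optimal
basis in order of increasing cost, and we count the rank that each class loses.

Section~2 shows that each unit of lost rank gives an exchange, that none of these exchanges
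raises the cost, and that exchanges found at different steps can be made together.
Without costs, the observation that contracting an element spanned by several classes produces a sumset
is due to Schrijver and Seymour~\cite{SS}, who combined it with the Cauchy--Davenport Theorem.
In Section~3 we use the Kemperman--Scherk Theorem instead. It holds in every abelian group, and its
hypothesis is exactly what the choice of a closest optimal basis provides.

Section~4 collects two facts about base polytopes. We use them to prove
Theorem~\ref{thm:main2} in Section~5 and Theorem~\ref{thm:main3} in Section~6.
The use of large exchanges between two weight classes in Section~6 comes from~\cite{ERW},
and the use of the Steinitz Lemma for proximity comes from Eisenbrand and Weismantel~\cite{EW}.

\subsection*{What remains open}
We do not prove the conjecture of Schrijver and Seymour; our argument bypasses it.
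We also do not determine the best bound in Theorem~\ref{thm:main2}, which is at least
$2^k-1$; see~\cite{GMOSY}.

\section{Blocks and exchanges}

No labels appear in this section. We write $\rk$ and $\cl$ for rank and closure.

A {\em block} is a triple $(M,A,B)$ such that:
\begin{itemize}
\item $A$ and $B$ are disjoint bases of the matroid $M$, with union $E(M)$, and
\item each $b\in B$ is spanned by $\{a\in A : c(a)\le c(b)\}$.
\end{itemize}
An {\em exchange} of the block is a pair $(S,T)$ of non-empty sets $S\subseteq B$ and
$T\subseteq A$ such that $(B-S)\cup T$ is a basis and $c(T)\le c(S)$. Its {\em size}
is $|S|=|T|$.

All three proofs begin with the following reduction, versions of which are used
in~\cite{LiuXu,HIMOS}.

\begin{lemma}\label{lem:reduction}
Let $A^*$ be a cheapest basis of a matroid $M^*$, and let $\cB$ be a non-empty family of
bases of $M^*$. Among the cheapest members of $\cB$, choose $B^*$ with $|A^*-B^*|$ minimum.
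Let $A=A^*-B^*$, $B=B^*-A^*$, and $M=(M^*\con(A^*\cap B^*))|(A\cup B)$.
Then $(M,A,B)$ is a block, and $(B^*-S)\cup T\notin\cB$ for each of its exchanges $(S,T)$.
\end{lemma}

\begin{proof}
The sets $A$ and $B$ are bases of $M$, and $A$ is a cheapest one. If the fundamental circuit
of some $b\in B$ with respect to $A$ contained an element $a$ with $c(a)>c(b)$, then
$A-a+b$ would be a cheaper basis. So $(M,A,B)$ is a block.
For an exchange $(S,T)$, the basis $(B^*-S)\cup T$ of $M^*$ costs no more than $B^*$ and is
strictly closer to $A^*$. Hence it is not in $\cB$.
\end{proof}

We call $(M,A,B)$ the {\em reduced block} of $(A^*,B^*)$. Its rank is $|A^*-B^*|$, which is the
number that we have to bound.

\subsection*{Contracting in order of cost}
Let $(M,A,B)$ be a block of rank $r$. List $B$ as $b_1,\ldots,b_r$ with
$c(b_1)\le\cdots\le c(b_r)$, and let $B_i=\{b_1,\ldots,b_i\}$ and $B_0=\emptyset$.
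For $X\subseteq A$, define
\begin{align*}
X^i&=\{a\in X : c(a)\le c(b_i)\},\\
\pi(X)&=\{i\in\{1,\ldots,r\} : b_i\in\cl(X\cup B_{i-1})\}.
\end{align*}
So $\pi(X)$ records the steps at which $X$ loses rank when $b_1,\ldots,b_r$ are contracted
in turn. The next lemma shows that each loss is already visible in the cheap part of $X$.

\begin{lemma}\label{lem:drops}
For each $X\subseteq A$ we have $|\pi(X)|=|X|$. Moreover
$b_i\in\cl(X^i\cup B_{i-1})$ for each $i\in\pi(X)$.
\end{lemma}

\begin{proof}
As $i$ runs from $0$ to $r$, the number $\rk(X\cup B_i)$ rises from $|X|$ to $r$ in steps of
$0$ or $1$. The steps of $0$ are those in $\pi(X)$, so $|\pi(X)|=|X|$.

Now fix $i$ and let $Y=X-X^i$. Since $A$ is independent and $Y\subseteq A-A^i$, we have
$\rk(\cl(A^i)\cup Y)=\rk(A^i)+|Y|$. By submodularity,
\[ \rk(Z\cup Y)=\rk(Z)+|Y|\quad\mbox{for each } Z\subseteq\cl(A^i). \]
By the definition of a block and the ordering of $B$, we have $B_i\subseteq\cl(A^i)$. So
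we may take $Z=X^i\cup B_i$ and $Z=X^i\cup B_{i-1}$, which gives
\[ \rk(X^i\cup B_i)-\rk(X^i\cup B_{i-1})=\rk(X\cup B_i)-\rk(X\cup B_{i-1}). \]
The right side is zero when $i\in\pi(X)$.
\end{proof}

Exchanges found at different steps do not interfere with one another.

\begin{lemma}\label{lem:exchange}
Let $I$ be a non-empty subset of $\{1,\ldots,r\}$ and, for each $i\in I$, let $X_i$ be a subset
of $A$ with $i\in\pi(X_i)$. Then there are distinct elements $a_i\in X_i$, for $i\in I$, such that
$(\{b_i : i\in I\},\{a_i : i\in I\})$ is an exchange.
\end{lemma}

\begin{proof}
We treat $i=r,r-1,\ldots,1$ in turn. Before treating $i$ we have a basis $B_i\cup D$, where
$D$ holds one element for each of the positions $i+1,\ldots,r$. Initially $D=\emptyset$.
If $i\notin I$, we add $b_i$ to $D$.

Suppose that $i\in I$. The hyperplane $H=\cl(B_{i-1}\cup D)$ contains $B_{i-1}$ but not $b_i$.
By Lemma~\ref{lem:drops}, there is an element $a_i\in X_i$ outside $H$ with $c(a_i)\le c(b_i)$.
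Then $B_{i-1}\cup D\cup\{a_i\}$ is a basis, and we add $a_i$ to $D$.

At the end $D$ is a basis, obtained from $B$ by replacing each $b_i$ with $i\in I$ by an
element that costs no more.
\end{proof}

The last lemma of this section is needed only in Section~6.

\begin{lemma}\label{lem:subblock}
Let $X\subseteq A$, let $I\subseteq\pi(X)$, and let $S=\{b_i : i\in I\}$. Then there is a set
$T\subseteq X$ such that $((M\con(B-S))|(S\cup T),\,T,\,S)$ is a block.
Each exchange of this block is an exchange of $(M,A,B)$.
\end{lemma}

\begin{proof}
Let $N=M\con(B-S)$, so $S$ is a basis of $N$. We show by induction that $X^i$ spans $b_i$ in $N$
for each $i\in I$. By Lemma~\ref{lem:drops}, the set $X^i\cup(S\cap B_{i-1})$ spans $b_i$ in $N$.
By induction, each $b_j\in S\cap B_{i-1}$ is spanned in $N$ by $X^j$, which is a subset of $X^i$.
So $X^i$ spans $b_i$.

In particular $X$ spans $N$. Let $T$ be a basis of $N|X$ chosen greedily, in order of increasing
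cost. Then $T$ is a basis of $N$, and $T\cap X^i$ spans $X^i$ in $N$ for each $i$. This gives
the required block. The final assertion holds because adding $B-S$ to a basis of $N$ gives a basis of $M$.
\end{proof}

\section{Forbidden labels}

We need a classical result of Scherk~\cite{Scherk} and Kemperman~\cite{Kemperman}.

\begin{theorem}[Kemperman--Scherk]\label{thm:ks}
Let $Y$ and $Z$ be finite subsets of an abelian group, both containing $0$. If the only
solution of $y+z=0$ with $y\in Y$ and $z\in Z$ is $y=z=0$, then $|Y+Z|\ge|Y|+|Z|-1$.
\end{theorem}

Suppose that $Y_1,\ldots,Y_r$ are finite sets containing $0$, and that $y_1+\cdots+y_r=0$, with
$y_i\in Y_i$, forces every $y_i$ to be $0$. Then Theorem~\ref{thm:ks} applies to
$Y_1+\cdots+Y_{j-1}$ and $Y_j$ for each $j$, and so
\begin{equation}\label{eq:ks}
|Y_1+\cdots+Y_r|\ge 1+\sum_{i=1}^r(|Y_i|-1).
\end{equation}

\begin{lemma}\label{lem:count}
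Let $(M,A,B)$ be a block of rank $r$ with a labelling $\psi$. If $\psi(T)\ne\psi(S)$ for each
exchange $(S,T)$, then $\psi(T)-\psi(S)$ takes at least $r$ distinct values over all exchanges.
\end{lemma}

\begin{proof}
For $g\in\Gamma$, let $A_g$ be the set of elements of $A$ with label $g$. For
$i\in\{1,\ldots,r\}$, let
\[ Y_i=\{0\}\cup\{g-\psi(b_i) : g\in\Gamma,\ i\in\pi(A_g)\}. \]
If $i\in\pi(A_g)$, then Lemma~\ref{lem:exchange} gives an exchange $(\{b_i\},\{a\})$ with
$a\in A_g$, and hence $g\ne\psi(b_i)$. So $|Y_i|-1$ is the number of labels $g$ with $i\in\pi(A_g)$.
By Lemma~\ref{lem:drops},
\[ \sum_{i=1}^r(|Y_i|-1)=\sum_g|\pi(A_g)|=\sum_g|A_g|=r. \]

Now choose $y_i\in Y_i$ for each $i$, not all zero. Apply Lemma~\ref{lem:exchange} with
$I=\{i : y_i\ne0\}$ and $X_i=A_{y_i+\psi(b_i)}$. We obtain an exchange $(S,T)$ with
\[ \psi(T)-\psi(S)=y_1+\cdots+y_r. \]
In particular this sum is not zero. So~\eqref{eq:ks} applies, and $Y_1+\cdots+Y_r$ has at least $r$
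non-zero elements. As we have just seen, each of them equals $\psi(T)-\psi(S)$ for some exchange.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Let $A^*$ be the given cheapest basis, and choose $B^*$ as in Lemma~\ref{lem:reduction} from the family of
$F$-avoiding bases. Each exchange $(S,T)$ of the reduced block satisfies
\[ \psi(B^*)+\psi(T)-\psi(S)\in F. \]
Since $\psi(B^*)\notin F$, we have $\psi(T)\ne\psi(S)$. By Lemma~\ref{lem:count}, the left side takes
at least $|A^*-B^*|$ values. Thus $|A^*-B^*|\le|F|$.
\end{proof}

\subsection*{The algorithm}
We now turn to the following problem.

\medskip
{\it
\noindent
{\bf The Prescribed Label Problem}\\[1mm]
{\sc Instance:} A matroid $M$ with costs $c$, a labelling $\psi$ in a finite abelian group $\Gamma$,
and an element $\alpha\in\Gamma$.\\
{\sc Problem:} Find a cheapest basis with label $\alpha$, or report that there is none.
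}
\medskip

The {\em signature} of a basis is the vector in $\Z^\Gamma$ that counts its elements of each label.
The signature determines the label. The bases with a given signature are the common bases of $M$ and a
partition matroid, so a cheapest one can be found in polynomial time by weighted matroid
intersection~\cite{Frank}. The algorithm below is that of Liu and Xu~\cite{LiuXu}; Theorem~\ref{thm:main1}
supplies its correctness for all matroids, groups, and costs.

\medskip
{\it
\noindent
{\bf Signature Search Algorithm}\\[1mm]
{\sc Step 1.} Find a cheapest basis $A$ greedily, and let $s$ be its signature.\\
{\sc Step 2.} Consider all $u,v\in\Z_{\ge0}^\Gamma$ with $\|u\|_1=\|v\|_1<|\Gamma|$ such that $s+u-v$ is
non-negative and determines the label $\alpha$. For each such pair, find a cheapest basis with
signature $s+u-v$, if there is one.\\
{\sc Step 3.} Return the cheapest basis found, if any.
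}
\medskip

By Theorem~\ref{thm:main1} with $F=\Gamma-\{\alpha\}$, the signature of some optimal basis is examined in Step~2.
There are at most $\binom{2|\Gamma|-1}{|\Gamma|}\le4^{|\Gamma|}$ choices for each of $u$ and $v$.
This proves Theorem~\ref{thm:algorithms}(b).

An exponential dependence on $|\Gamma|$ cannot be avoided, by a standard construction (compare~\cite{DKS}).
Let $E=\Gamma=\Z/n\Z$, with each element labelled by itself, and let $r=\lfloor n/2\rfloor$.
Some label $\alpha$ belongs to at least $\binom nr/n$ of the $r$-subsets. No two of these sets differ in
just one element, so any subfamily of them is the family of non-bases of a sparse paving matroid of rank $r$.
If all of them are non-bases, then a deterministic algorithm must query each one before reporting that no basis has label $\alpha$.

\section{Base polytopes}

Let $P(M)$ be the convex hull of the characteristic vectors $\one_X$ of the bases of $M$.
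For $x\in\bR^E$ and $S\subseteq E$ we write $x(S)=\sum(x_e : e\in S)$. We extend costs and weights
linearly, so that $c(x)=\sum_e x_ec(e)$ and $w(x)=\sum_e x_ew(e)$.

\begin{lemma}\label{lem:edmonds}
Let $(E_1,\ldots,E_p)$ be a partition of $E(M)$, and let $x\in P(M)$ be such that each $x(E_j)$ is an
integer. Then there is a basis $X$ with $c(X)\le c(x)$ and $|X\cap E_j|=x(E_j)$ for each $j$.
\end{lemma}

\begin{proof}
The point $x$ also lies in the base polytope of the partition matroid whose bases have $x(E_j)$ elements in each $E_j$.
By a theorem of Edmonds~\cite{Edmonds}, the intersection of two base polytopes is the convex hull of the common bases.
So $x$ is a convex combination of common bases, and we take the cheapest of them.
\end{proof}

We use two more standard facts; see, for example,~\cite{FS}. Each non-empty face of $P(M)$ is $P(N)$ for a matroid $N$ on $E$
whose bases are bases of $M$. The dimension of $P(N)$ is $|E|$ minus the number of components of $N$.

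\begin{lemma}\label{lem:face}
Let $z$ be a vertex of the polytope obtained from $P(M)$ by imposing $d$ linear equations, and let $P(N)$ be
the smallest face of $P(M)$ that contains $z$. Then $\|\one_X-z\|_1\le2d$ for each basis $X$ of $N$.
\end{lemma}

\begin{proof}
The point $z$ is in the relative interior of $P(N)$. If $P(N)$ had dimension greater than $d$, then it would contain a
segment centred at $z$ on which all $d$ equations hold. So $\sum(|C|-1)\le d$, where the sum is over the components $C$
of $N$. Hence at most $2d$ elements are in components of size at least two. Each other element is a loop or coloop of $N$,
and $\one_X$ agrees with $z$ on it.
\end{proof}

\section{Several labellings}

With several labellings, the forbidden set is a union of cosets and may be infinite, so Lemma~\ref{lem:count} is
not enough. We map each group to the circle $\bR/\Z$ and form classes of nearly equal label.
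For $\theta$ in $\bR$ or $\bR/\Z$, let $\|\theta\|$ be the distance from $\theta$ to $\Z$.

\begin{lemma}\label{lem:torus}
Let $(M,A,B)$ be a block of rank $r\ge(24k+24)^{2k}$, and let $w:E(M)\to[0,1)^k$.
Then there is an exchange $(S,T)$ with $\|w_j(T)-w_j(S)\|<\frac13$ for each $j\in\{1,\ldots,k\}$.
\end{lemma}

\begin{proof}
Let $q=12(k+1)$, so that $r\ge4^kq^{2k}$. Divide $[0,1)^k$ into $q^k$ half-open cubes of side $1/q$.
Call a set of elements {\em homogeneous} if $w$ maps it into one of the cubes.

There is a homogeneous set $X\subseteq A$ with $|X|\ge r/q^k$. By Lemma~\ref{lem:drops}, there is a set
$I\subseteq\pi(X)$ with $|I|\ge4^k$ such that $S_0=\{b_i : i\in I\}$ is homogeneous. By Lemma~\ref{lem:exchange},
there is an exchange $(S_0,T_0)$ with $T_0\subseteq X$. Let $M_0=(M\con(B-S_0))|(S_0\cup T_0)$, which has $S_0$ and $T_0$ as bases, and let
\[ v=\frac{w(T_0)-w(S_0)}{|T_0|}. \]
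Modulo $\Z^k$, two of the points $0,v,2v,\ldots,4^kv$ lie in the same one of $4^k$ half-open cubes of side $\frac14$.
So there is an integer $\ell$ with $1\le\ell\le4^k$ such that $\|\ell v_j\|<\frac14$ for each $j$.

Since $\ell\le|T_0|$, the point
\[ x=\one_{S_0}+\frac{\ell}{|T_0|}(\one_{T_0}-\one_{S_0}) \]
is in $P(M_0)$. It satisfies $x(T_0)=\ell$, $w(x)=w(S_0)+\ell v$, and $c(x)\le c(S_0)$.
Let $z$ be a cheapest vertex of
\[ \{z\in P(M_0) : z(T_0)=\ell,\ w(z)=w(x)\}, \]
and let $P(N)$ be the smallest face of $P(M_0)$ containing $z$. Apply Lemma~\ref{lem:edmonds} to $N$, $z$, and the partition
$(S_0,T_0)$. We get a basis $Y$ of $N$ with $|Y\cap T_0|=\ell$ and $c(Y)\le c(z)\le c(S_0)$.
Thus $(S,T)=(S_0-Y,\,Y\cap T_0)$ is an exchange.

Let $u=\one_Y-z$. By Lemma~\ref{lem:face}, we have $\|u\|_1\le2(k+1)$. Also $u(S_0)=u(T_0)=0$. So $w(u)$ is unchanged if we subtract,
from each $w(e)$, the centre of the cube containing it. Therefore, for each $j$,
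\[ |w_j(u)|\le\frac{2(k+1)}{2q}=\frac1{12}. \]
Finally $w(T)-w(S)=w(Y)-w(S_0)=\ell v+w(u)$, and $\frac14+\frac1{12}=\frac13$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $A^*$ be the given cheapest basis, and choose $B^*$ as in Lemma~\ref{lem:reduction} from the family of admissible bases.
For each $j$, let $\delta_j=f_j-\psi_j(B^*)$, which is non-zero.

There is a homomorphism $\chi_j:\Gamma_j\to\bR/\Z$ with $\|\chi_j(\delta_j)\|\ge\frac13$. Indeed, on the subgroup generated by
$\delta_j$ we send $\delta_j$ to $\lfloor n/2\rfloor/n$ if it has finite order $n$, and to $\frac12$ otherwise.
This map extends to $\Gamma_j$ because $\bR/\Z$ is divisible.
Let $w_j(e)\in[0,1)$ represent $\chi_j(\psi_j(e))$.

Suppose that $|A^*-B^*|\ge(24k+24)^{2k}$. By Lemma~\ref{lem:torus}, the reduced block has an exchange $(S,T)$ with
$\|\chi_j(\psi_j(T)-\psi_j(S))\|<\frac13$ for each $j$. So $\psi_j(T)-\psi_j(S)\ne\delta_j$ for each $j$, and
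$(B^*-S)\cup T$ is admissible. This contradicts Lemma~\ref{lem:reduction}.
\end{proof}

Theorem~\ref{thm:algorithms}(a) now follows. We find a cheapest basis greedily and examine all bases within the distance
given by Theorem~\ref{thm:main1} or Theorem~\ref{thm:main2}.

\section{Prescribed weights}

Throughout this section $w:E\to\{-\Delta,\ldots,\Delta\}^m$ and $\gamma=(4m\Delta+1)^m$.
In a block $(M,A,B)$, let $A_g$ and $B_h$ be the sets of elements of $A$ and $B$ that have weights $g$ and $h$, respectively.
Let $\kappa(g,h)$ be the largest size of an exchange $(S,T)$ with $T\subseteq A_g$ and $S\subseteq B_h$, or zero if there is no such exchange.
We first show that these exchanges are large enough to account for all of $A$ and $B$.

\begin{lemma}\label{lem:transport}
For each block there are integers $\lambda(g,h)$, with $0\le\lambda(g,h)\le\kappa(g,h)$, such that
$\sum_h\lambda(g,h)=|A_g|$ for each $g$, and $\sum_g\lambda(g,h)=|B_h|$ for each $h$.
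\end{lemma}

\begin{proof}
By the Max-Flow Min-Cut Theorem, it suffices to show that
\begin{equation}\label{eq:cut}
\sum_{g\in\cG}\sum_{h\notin\cH}\kappa(g,h)\ge\sum_{g\in\cG}|A_g|-\sum_{h\in\cH}|B_h|
\end{equation}
for all sets $\cG$ and $\cH$ of weights. Let $X$ be the union of the sets $A_g$ with $g\in\cG$, and let
$I_h=\{i\in\pi(X) : b_i\in B_h\}$.

\begin{claim}
For each $h$, we have $\sum_{g\in\cG}\kappa(g,h)\ge|I_h|$.
\end{claim}

\begin{proof}[Proof of claim]
Lemma~\ref{lem:subblock}, applied to $X$ and $I_h$, gives a block with bases $T\subseteq X$ and $S\subseteq B_h$, where $|T|=|I_h|$.
Consider $g\in\cG$ with $T\cap A_g\ne\emptyset$. Apply Lemmas~\ref{lem:drops} and~\ref{lem:exchange} in this smaller block, taking
$I=\pi(T\cap A_g)$ and every $X_i$ equal to $T\cap A_g$. We get an exchange of size $|T\cap A_g|$ that replaces elements of $B_h$ by
elements of $A_g$. So $\kappa(g,h)\ge|T\cap A_g|$, and we sum over $g$.
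\end{proof}

By Lemma~\ref{lem:drops}, we have $\sum_h|I_h|=|X|$. Since $|I_h|\le|B_h|$, summing the claim over $h\notin\cH$ gives~\eqref{eq:cut}.
\end{proof}

We use the Steinitz Lemma in the form proved by Grinberg and Sevast'yanov~\cite{GS}.

\begin{theorem}[Steinitz Lemma]\label{thm:steinitz}
A finite family of vectors in $\bR^m$, each of norm at most $1$ and with sum zero, can be ordered so that every partial
sum has norm at most $m$. This holds for any norm.
\end{theorem}

Consider a family of vectors in $\{-2\Delta,\ldots,2\Delta\}^m$ with sum zero, ordered as in Theorem~\ref{thm:steinitz}.
Its partial sums lie in $\{-2m\Delta,\ldots,2m\Delta\}^m$, a set of size $\gamma$. If the family has more than $\gamma$ members,
then two of its proper partial sums agree, and it splits into two smaller families with sum zero.
Hence the family can be partitioned into {\em pieces}, each with sum zero and with at most $\gamma$ members.

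\begin{lemma}\label{lem:zero}
Let $(M,A,B)$ be a block of rank $r$, and let $\rho=\|w(A)-w(B)\|_\infty$. If $r>\gamma^4+\gamma\rho$, then there is an
exchange $(S,T)$ with $w(S)=w(T)$.
\end{lemma}

\begin{proof}
Take $\lambda$ from Lemma~\ref{lem:transport}. Form a family containing $\lambda(g,h)$ copies of the vector $g-h$ for each pair $(g,h)$.
These $r$ vectors sum to $w(A)-w(B)$. Add $\rho$ further vectors from $\{-1,0,1\}^m$ so that the total is zero, and partition the whole
family into pieces as above.

Call a member of the family {\em bad} if it is one of the $\rho$ added vectors, or if it comes from a pair with $\lambda(g,h)<\gamma$.
There are at most $\gamma^2$ pairs, so at most $\gamma^3+\rho$ members are bad. The pieces that contain a bad member therefore have at most
$\gamma^4+\gamma\rho$ members in all. So some piece has no bad member.

Let $\mu(g,h)$ be the number of members of this piece that come from $(g,h)$. Then
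\[ 1\le\sum_{g,h}\mu(g,h)\le\gamma\quad\mbox{and}\quad\sum_{g,h}\mu(g,h)(g-h)=0, \]
and $\kappa(g,h)\ge\gamma$ whenever $\mu(g,h)>0$. For each pair with $\mu(g,h)>0$, let $(S_{gh},T_{gh})$ be an exchange of size $\kappa(g,h)$
with $T_{gh}\subseteq A_g$ and $S_{gh}\subseteq B_h$. Summing over these pairs, define
\[ x=\one_B+\sum\frac{\mu(g,h)}{\kappa(g,h)}\,(\one_{T_{gh}}-\one_{S_{gh}}). \]
The coefficients $\mu(g,h)/\kappa(g,h)$ add up to at most $1$. So $x$ is a convex combination of bases that cost at most $c(B)$.
Moreover,
\[ x(A_g)=\sum_h\mu(g,h)\quad\mbox{and}\quad x(B_h)=|B_h|-\sum_g\mu(g,h) \]
are integers. By Lemma~\ref{lem:edmonds}, there is a basis $Y$ with $c(Y)\le c(B)$ that meets each $A_g$ and each $B_h$ in these numbers of elements.
Then $Y\ne B$ and $w(Y)=w(B)$, so $(B-Y,\,Y-B)$ is the required exchange.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
Let $A^*$ be the given cheapest basis, and choose $B^*$ as in Lemma~\ref{lem:reduction} from the family of bases of weight $\beta$.
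The reduced block $(M,A,B)$ has no exchange with $w(S)=w(T)$, and $w(A)-w(B)=w(A^*)-\beta$. The bound now follows from Lemma~\ref{lem:zero}.
\end{proof}

\subsection*{The algorithm}
A cheapest basis may have weight far from $\beta$, so we start from the linear relaxation instead. Let $E_g$ be the set of elements of weight $g$.
As in Section~3, the signature of a basis $X$ is the vector with entries $|X\cap E_g|$.

\medskip
{\it
\noindent
{\bf Signature Search Algorithm (for weights)}\\[1mm]
{\sc Input:} A matroid $M$ with costs $c$ and weights $w$, and a vector $\beta\in\Z^m$.\\[1mm]
{\sc Step 1.} Find a cheapest vertex $z$ of $\{x\in P(M) : w(x)=\beta\}$. If this polytope is empty, report that no basis has weight $\beta$.\\
{\sc Step 2.} Consider all non-negative integer vectors $s$ with $\sum_gs_g\,g=\beta$ and with $|s_g-z(E_g)|\le2\gamma^4$ for each $g$.
For each such vector, find a cheapest basis with signature $s$, if there is one.\\
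{\sc Step 3.} Return the cheapest basis found, if any.
}
\medskip

\begin{lemma}\label{lem:correct}
If $M$ has a basis of weight $\beta$, then the signature of some cheapest basis of weight $\beta$ is examined in Step~2.
\end{lemma}

\begin{proof}
By linear programming duality, there is a vector $y\in\bR^m$ such that $z$ minimizes the modified costs $c'(e)=c(e)-y\cdot w(e)$ over all of $P(M)$.
Let $A$ be a basis whose characteristic vector is in the smallest face of $P(M)$ containing $z$. Then $A$ is a cheapest basis for $c'$.
By Lemma~\ref{lem:face}, we have $\|\one_A-z\|_1\le2m$, and hence $\|w(A)-\beta\|_\infty\le2m\Delta\le\gamma$.

On bases of weight $\beta$, the costs $c$ and $c'$ differ by a constant. So Theorem~\ref{thm:main3}, applied with the costs $c'$, gives a
basis $B$ of weight $\beta$ that is cheapest for $c$ and has $|A-B|\le\gamma^4+\gamma^2$. For each $g$,
\[ \big|\,|B\cap E_g|-z(E_g)\big|\le\gamma^4+\gamma^2+2m\le2\gamma^4. \qedhere \]
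\end{proof}

The greedy algorithm optimizes over $P(M)$, so Step~1 takes polynomial time by the equivalence of optimization and separation~\cite{GLS}.
Step~2 solves at most
\[ (4\gamma^4+1)^{(2\Delta+1)^m}=(2m\Delta)^{\O(m(2\Delta+1)^m)} \]
weighted matroid intersection problems. Together with Lemma~\ref{lem:correct}, this proves Theorem~\ref{thm:algorithms}(c).

\end{document}
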